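# Exact Stability Thresholds and Tail Laws for a Bailout-Embedded Mean-Field Ising Model of Opinion Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the bailout embedding of a two-dimensional mean-field Ising map, for which Sudarsanam found numerically that additive Gaussian noise produces bursts with a power-law distribution of exponent about 2. We prove that, for all nonzero couplings and every bailout parameter $\gamma>0$, the noisy system is geometrically ergodic with all stationary moments finite. The power law therefore cannot be asymptotic. We then determine the true tail. At the couplings used in that study it changes at exactly $\gamma_c=\log(327/199)$. Above $\gamma_c$ it is Gaussian, at $\gamma_c$ it is $\exp[-\Theta(x\sqrt{\log x})]$, and below $\gamma_c$ it is log-normal, $\exp[-(1+o(1))(\log x)^2/(2\log\Lambda)]$. The constant $\Lambda$ is explicit and does not depend on the noise strength. Without noise, $\gamma_c$ separates bounded from escaping dynamics, and a second explicit threshold marks global attraction to the invariant plane.

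> Bursts in market models are usually attributed to repeated random amplification, which produces power laws. In the model treated here amplification saturates. A large burst can keep growing only while an agent's opinion almost cancels the market trend, and this cancellation must become more precise as the burst grows. Computing its probability gives the law of extreme events and a sharp critical value of investor inertia.

## I. Introduction

Heavy tails and clustered volatility are standard features of financial returns [1]. Krawiecki, Hołyst and Helbing [2] traced both to attractor bubbling in an Ising-type market model. Bailout embeddings, introduced by Cartwright, Magnasco and Piro [3], place a given map on an invariant manifold of a larger system whose transverse stability can be tuned. They display bubbling and on-off intermittency [4].

Sudarsanam [5] applied this construction to the opinion map of Smug, Sornette and Ashwin [6]. Using a one-step growth criterion, that study located the first transversally unstable points of the attractors at $\gamma\approx2.1$. With additive noise and $\gamma=0.1$, it reported large bursts whose distribution fits a power law of exponent about 2. These findings are numerical. We know of no earlier proof that the noisy system has a stationary law, and of no result on its tail.

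We settle both questions. Theorem 1 gives exact thresholds for isolated perturbations. Theorem 2 proves ergodicity and excludes power-law tails for all nonzero couplings. Theorem 3, the main result, identifies the tail for a family of parameters that contains those of [5] for every $\gamma>0$.

The Kesten–Goldie theory of power tails [7] does not apply, because the multipliers here depend on the amplitude. The stability theory of Cline and Pu [8] assumes that the rescaled drift converges uniformly at infinity. That fails here along a hyperplane, which is where large bursts develop.

We borrow several ideas. The proof of Theorem 2 rescales large initial states, as in [8] and in the fluid-limit method [9]. The matrix $-R$ below describes what control theory calls zero dynamics [10]. The integer-valued index in the Appendix is in the spirit of discrete Lyapunov functions [11]. Theorem 1(i) uses an extremal norm [12] and the role of unstable orbits in transverse stability [13].

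Section II introduces the model and reduces its large-amplitude motion to two matrices. Section III treats isolated perturbations (A) and sustained noise (B). Section IV interprets the results in terms of investor inertia, and Section V concludes. The Appendix proves the main deterministic lemma.

## II. The 2D map and its bailout embedding

Let $0<\theta<1$, $\bar\theta=1-\theta$, $ab\ne0$ and $\kappa=e^{-\gamma}$. The map of [6] acts on the opinion $s$ and the trend $H$ by
$$f(s,H)=\big(\tanh(as+bH),\ \theta H+\bar\theta s\big).$$
With $P_n=(s_n,H_n)$ and $W_n=(u_n,v_n)$, its noisy bailout embedding [5] is
$$P_{n+1}=f(P_n)+W_n,\qquad W_{n+1}=\kappa\,Df(P_n)W_n+\omega_{n+1}.\tag{1}$$
The $\omega_n=(\xi_n,\eta_n)$ are independent $\mathcal N(0,\sigma^2I)$ vectors. Put $X_n=(P_n,W_n)$ and
$$z_n=as_n+bH_n,\qquad w_n=au_n+bv_n,\qquad g_n=\operatorname{sech}^2z_n .$$
We call $g_n$ the *gain*. In components,
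$$\begin{aligned}s_{n+1}&=u_n+\tanh z_n, & H_{n+1}&=v_n+\theta H_n+\bar\theta s_n,\\ u_{n+1}&=\kappa g_nw_n+\xi_{n+1}, & v_{n+1}&=\kappa(\bar\theta u_n+\theta v_n)+\eta_{n+1}.\end{aligned}\tag{2}$$
The *reference parameters* are those of [5]: $a=-4.17$, $b=-8.53$, $\theta=1/2$. Throughout, $C$ and $c$ are positive constants that depend only on the parameters and may change from line to line.

**Reduction.** Define
$$r=b\bar\theta/a,\quad \mu=r-\theta,\quad y_n=\theta H_n+\bar\theta s_n,\quad p_n=y_n+v_n=H_{n+1}.$$
Let $Y_n=(y_n,v_n)$, with norm $|Y|=|y|+|v|/\kappa$. Substitution in (2) gives
$$y_{n+1}=\theta p_n+\bar\theta(u_n+\tanh z_n)=-\mu p_n+(\bar\theta/a)z_{n+1},\tag{3}$$
$$v_{n+1}=\kappa(y_{n+1}-\theta y_n)-\kappa\bar\theta\tanh z_n+\eta_{n+1},\tag{4}$$
$$z_{n+1}=au_n+bp_n+a\tanh z_n=w_n+by_n+a\tanh z_n.\tag{5}$$
Hence every step can be written in two ways:
$$\begin{aligned}Y_{n+1}&=QY_n+(0,\eta_{n+1})+O(1+|u_n|),\\ Y_{n+1}&=-RY_n+(0,\eta_{n+1})+O(1+|z_{n+1}|),\end{aligned}\tag{6}$$
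where
$$Q=\theta\begin{pmatrix}1&1\\0&\kappa\end{pmatrix},\qquad R=\begin{pmatrix}\mu&\mu\\ \kappa r&\kappa\mu\end{pmatrix}.$$
With $\rho$ denoting spectral radius, set
$$\Lambda=\max\{\rho(R),\rho(QR)\}.$$

Suppose the $\eta_j$ are $O(E)$, where $E\ge1$. We call step $n$, from time $n$ to $n+1$, a *$Q$-step* if $u_n=O(E)$ and an *$R$-step* if $z_{n+1}=O(E)$. Let step $n-1$ be an $M$-step, with $M\in\{Q,R\}$, and let step $n$ be an $R$-step. Then $u_n=-(b/a)p_n+O(E)$ by (5), and (5)–(6) give
$$w_{n-1}=\hat w_M(Y_{n-1})+O(E),\qquad u_n=\kappa\,\hat w_M(Y_{n-1})\,\Phi_M(Y_{n-1})+O(E).\tag{7}$$
Here $\hat w_R=-by$, $\hat w_Q=bv$, and
$$\Phi_R=\frac{\mu+\kappa r+(1+\kappa)\mu v/y}{-\kappa a},\qquad \Phi_Q=\frac{\theta(1+\kappa+y/v)}{-\kappa a}.$$
Comparison with (2) shows that $\Phi_M$ is the gain needed to make step $n$ an $R$-step.

**Admissible parameters.** We call the parameters *admissible* if $a<0$, $\mu>0$, $0<\kappa<1$, and either $\Lambda<1$ or
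$$|a|>\max\{\mu/\kappa+(2+\kappa)r,\ \ \theta(1+\kappa^{-1}+\kappa^{-2})\}.\tag{8}$$
For fixed $b/a$, $\theta$ and $\kappa$, condition (8) asks only that the coupling be strong enough.

For admissible parameters, $Q$ and $R$ are nonnegative and invertible. Let $\mathcal C_+$ be the cone spanned by $(1,-\delta)$ and $(-\delta,1)$, and let $\mathcal C=\mathcal C_+\cup(-\mathcal C_+)$. We fix $\delta>0$ so small that:

- $Q$ and $R$ map $\mathcal C_+\setminus\{0\}$ into the interior of $\mathcal C_+$, and $R$ maps it into the open positive quadrant. For $Q$ this needs $\delta<1-\kappa$.
- $|y+v|\asymp|Y|$ on $\mathcal C$.
- If (8) holds, then $\Phi_Q,\Phi_R\in[3\epsilon,1-3\epsilon]$ on $R\mathcal C\setminus\{0\}$, for some $\epsilon>0$.

The last property holds because $R$ maps the positive quadrant to slopes $v/y\in[\kappa,\kappa r/\mu]$. On that range both functions are positive, and (8) says exactly that both are below 1.

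For the reference parameters, $\mu=218/417>\theta$. Both $R$ and $QR$ have positive trace and negative determinant. Moreover
$$\operatorname{tr}QR=\theta(\mu+\kappa r+\kappa^2\mu)\le(1+\kappa)\mu=\operatorname{tr}R,\qquad |\det QR|<|\det R|.$$
Therefore
$$\Lambda=\rho(R)=\tfrac12\Big[(1+\kappa)\mu+\sqrt{(1+\kappa)^2\mu^2+2\kappa\mu}\Big].\tag{9}$$
This increases with $\kappa$ and equals 1 at $\kappa=2(1-\mu)/(3\mu)=199/327$, that is, at
$$\gamma_c=\log(327/199)\approx0.4967 .$$
For $0.6\le\kappa<1$ the right side of (8) is below $3.95<|a|$. So the reference parameters are admissible for every $\gamma>0$.

## III. Stability analysis of the embedded map

Given $E$ and $L$, call a time $n\ge3$ *$L$-tuned* if
$$|z_{n+1}|\le E,\qquad |w_{n-1}|\ge\epsilon L,\qquad \epsilon\le g_{n-1}\le1-\epsilon .$$
Put $e_n=1+|\omega_{n+1}|+|\omega_{n+2}|$. The following deterministic lemma, proved in the Appendix, says that large bursts grow only at tuned times.

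**Lemma 1.** *Let the parameters be admissible. There are constants $D,C_0,\epsilon>0$ such that the following holds for all large $x$. Let $E\ge\log x$ and $DE\le L\le x/C_0$. Suppose that an orbit has $|X_0|\le E$, $|\omega_n|\le E$ for $n\le N+2$, and $|Y_N|\ge x$. Then $\Lambda\ge1$, and the set $S$ of $L$-tuned times in $[3,N]$ satisfies*
$$x\le C_0\,\Lambda^{|S|}\Big(L+\sum_{n\in S}e_n\Big).\tag{10}$$

### A. Stability under an isolated perturbation

Here $\omega_n=0$, and $Z_n=\sqrt{u_n^2+v_n^2}$ is the distance to the invariant plane. Let $\lambda_1>\lambda_2$ be the roots of $\lambda^2-3.67\lambda+2.18$, and put $\gamma_b=\log\lambda_1\approx1.0732$.

**Theorem 1.** *Take the reference parameters and $\gamma>0$.*

*(i) If $\gamma>\gamma_b$, every orbit satisfies $Z_n\le Ce^{-(\gamma-\gamma_b)n}Z_0$. If $\gamma<\gamma_b$, the invariant plane is not Lyapunov stable.*

*(ii) If $\gamma>\gamma_c$, every orbit is bounded. If $\gamma<\gamma_c$, there are orbits with $|s_n|\asymp\Lambda^n$.*

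*Proof.* (i) We have $W_{n+1}=\kappa J(g_n)W_n$, where
$$J(g)=\begin{pmatrix}ag&bg\\ 1/2&1/2\end{pmatrix}.$$
The matrix $J(1)$ has eigenvalues $-\lambda_i$ and left eigenvectors $(1,\ell_i)$, with $\ell_i=2(4.17-\lambda_i)>1$. Use the norm
$$\|W\|=(\ell_2-1)|u+\ell_1v|+(\ell_1-1)|u+\ell_2v|.$$
Then $\|J(1)\|=\lambda_1$. Also $(\ell_2-\ell_1)|u+v|\le\|W\|$, so
$$\|J(0)\|\le\frac{2\ell_1\ell_2-\ell_1-\ell_2}{2(\ell_2-\ell_1)}=\frac{24.78}{4\sqrt{4.7489}}<2.85<\lambda_1 .$$
By convexity $\|J(g)\|\le\lambda_1$ for $g\in[0,1]$, which gives the decay.

If $\gamma<\gamma_b$, the origin is a hyperbolic fixed point with transverse eigenvalue $-\kappa\lambda_1<-1$. Its unstable manifold leaves the plane, which proves instability.

(ii) Let $\Lambda<1$. Apply Lemma 1 with $L=DE=x/C_0$, taking $x$ so large that $E\ge|X_0|$. It gives $|Y_n|<x$ for all $n$, so $X_n$ is bounded by (3).

Let $\Lambda>1$, and choose $K$ with $\operatorname{sech}^2K=\epsilon$. Take any sequence $(z_n)\in[0,K]^{\mathbb N_0}$. Let $Y_0$ be a large multiple of the Perron vector of $R$. Define $Y_n$ by the second form of (3) and by (4), and define $u_n$ by (5). Recover $(s_n,H_n)$ from $(y_n,z_n)$, which is possible because $\mu\neq0$. All equations of (2) then hold, except possibly the one for $u$.

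By (6), $Y_n=(-\Lambda)^nY_0+O(\Lambda^n)$, with an error independent of $Y_0$. By (7), $u_{n+1}/(\kappa w_n)\in[\epsilon,1-\epsilon]$. Define $z_n'\in[0,K]$ by
$$\operatorname{sech}^2z'_n=u_{n+1}/(\kappa w_n).$$
Each $z_n'$ depends continuously on $z_0,\dots,z_{n+2}$. The Schauder–Tychonoff theorem gives a fixed point of $z\mapsto z'$. It is a true orbit, and $|s_n|\asymp\Lambda^n$ along it. ∎

### B. Ergodicity and tails under sustained noise

Now let $\sigma>0$, and let $\mathcal F_n$ be generated by $X_0,\omega_1,\dots,\omega_n$. The point $P_{n+1}$ is $\mathcal F_n$-measurable. By (5), for $n\ge2$ the law of $z_n$ given $\mathcal F_{n-2}$ is Gaussian with variance $(a^2+b^2)\sigma^2$.

**Theorem 2.** *For all $ab\neq0$, $0<\theta<1$ and $\gamma>\log\theta$, the chain (1) has a unique stationary law $\pi$ and is geometrically ergodic. All moments of $\pi$ are finite.*

*Proof.* Write
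$$X_{n+1}=AX_n+\kappa g_nw_n\,\mathbf e+O(1+|\omega_{n+1}|),$$
where $\mathbf e=(0,0,1,0)$ and $A(s,H,u,v)=(u,\ v+\theta H+\bar\theta s,\ 0,\ \kappa\bar\theta u+\kappa\theta v)$. The eigenvalues of $A$ are $0,0,\theta,\kappa\theta$, so $\rho(A)<1$.

Regard $z$ and $w$ as linear forms on $\mathbb R^4$. Then $z(\mathbf e)=0$ and $z(A\mathbf e)=a$. For $j\ge2$, $z(A^j\mathbf e)$ is a positive multiple of $b$.

Fix $N$ and take initial points with $|X_0|=L\to\infty$. The variables $X_n/L$, $n\le N$, have uniformly bounded moments of every order. Along a subsequence, $(X_n/L,z_n)_{n\le N}$ converges in law to some $(\bar X_n,\bar z_n)_{n\le N}$, with $\bar z_n\in[-\infty,\infty]$ and $\bar X_0$ deterministic. The limit satisfies
$$\bar X_{n+1}=A\bar X_n+k_{n+1}\mathbf e,\qquad k_{n+1}=\kappa\operatorname{sech}^2(\bar z_n)\,w(\bar X_n).$$
Moreover $z(\bar X_n)=0$ whenever $\bar z_n$ is finite.

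The conditional density bound for $z_n$ passes to the limit, as one sees by testing against products of continuous functions. So for $n\ge2$, the law of $\bar z_n$ given $\bar z_0,\dots,\bar z_{n-1}$ has no atoms in $\mathbb R$.

Suppose that $k_i\ne0$ and $k_j\neq0$ with $3\le i\le j-2$, and take the largest such $i$ for this $j$. Then $\bar z_{i-1}$ and $\bar z_{j-1}$ are finite, and
$$0=z(\bar X_{j-1})=z(A^{j-i}\bar X_{i-1})+z(A^{j-1-i}\mathbf e)\,\kappa\operatorname{sech}^2(\bar z_{i-1})\,w(\bar X_{i-1}).$$
The vector $\bar X_{i-1}$ is a function of $\bar z_0,\dots,\bar z_{i-2}$, and $w(\bar X_{i-1})\ne0$. This leaves at most two values for $\bar z_{i-1}$, so the event has probability zero.

Thus almost surely at most four of the $k_n$ are nonzero. Hence $|\bar X_N|\le C\rho_1^N$, with $\rho_1<1$ and $C$ independent of $N$. Fix $N=N_0$ so that this bound is below $1/4$. By uniform integrability, for each $q\ge1$ the function $\mathcal V=1+|X|^q$ satisfies
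$$\mathbb E[\mathcal V(X_{N_0})\mid X_0]\le\tfrac12\mathcal V(X_0)$$
outside a ball. The left side is bounded inside that ball.

By (1), $X_2$ given $X_0$ is a nondegenerate Gaussian vector whose parameters are continuous in $X_0$. So the chain is irreducible and aperiodic, and balls are small sets. For such chains, a geometric drift towards a small set gives a unique stationary law, geometric ergodicity and $\pi(\mathcal V)<\infty$ [14, Theorems 14.3.7 and 15.0.1]. We apply this to the $N_0$-step chain. By uniqueness its stationary law is stationary for (1), and geometric convergence carries over. ∎

We use two by-products. Iterating the drift inequality with $q=1$ gives a ball $B$ such that
$$\mathbb P_\pi(X_n\notin B\text{ for all }n\le N)\le Ce^{-cN}.\tag{11}$$
The Gaussian two-step kernel from $B$ shows that
$$\pi\text{ has a density at least }ce^{-C|X|^2}.\tag{12}$$

**Theorem 3.** *Let the parameters be admissible and let $\sigma>0$. As $x\to\infty$:*

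*(i) If $\Lambda<1$, then $-\log\pi(|s|>x)\asymp x^2$.*

*(ii) If $\Lambda=1$, then $-\log\pi(|s|>x)\asymp x\sqrt{\log x}$.*

*(iii) If $\Lambda>1$, then*
$$-\log\pi(|s|>x)=\frac{(\log x)^2}{2\log\Lambda}+O(\log x\,\log\log x).$$

*For the reference parameters these cases are $\gamma>\gamma_c$, $\gamma=\gamma_c$ and $0<\gamma<\gamma_c$, with $\Lambda$ given by (9).*

The upper bounds rest on the probability of tuning.

**Lemma 2.** *Let $E\ge1$, and let $n_1,\dots,n_k\ge3$ be distinct. The probability that each $n_i$ is $L_i$-tuned and that $|\omega_j|\le E$ for all $j\le\max n_i$ is at most $\prod_i(CE/L_i)$.*

*Proof.* Fix $n$ and $L$. We may assume that $L/E$ exceeds a large constant, since otherwise the corresponding factor is at least 1.

Let $\tilde w$ and $\tilde m$ be the values of $w_{n-1}$ and $bp_n$ obtained by setting $\omega_{n-2},\omega_{n-1},\omega_n$ to zero. Both are $\mathcal F_{n-3}$-measurable. This change leaves $P_{n-2}$ fixed. Since $Df$ is bounded, it moves $W_{n-2},W_{n-1},P_{n-1},P_n$ and $v_n$ by $O(E)$. So (2) and (5) give
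$$w_{n-1}=\tilde w+O(E),\qquad z_{n+1}=\kappa a\tilde w\operatorname{sech}^2z_{n-1}+\tilde m+O(E).$$
An $L$-tuned time $n$ therefore implies the $\mathcal F_{n-2}$-measurable event
$$G_n=\big\{|\tilde w|\ge\epsilon L/2,\ \ \epsilon\le g_{n-1}\le1-\epsilon,\ \ |\kappa a\tilde w\,g_{n-1}+\tilde m|\le CE\big\}.$$
Where $\operatorname{sech}^2$ lies in $[\epsilon,1-\epsilon]$, its derivative is bounded away from zero. Thus $G_n$ confines $z_{n-1}$ to two intervals of length $O(E/L)$, and $\mathbb P(G_n\mid\mathcal F_{n-3})\le CE/L$. Successive conditioning completes the proof. ∎

*Proof of Theorem 3: upper bounds.* Since $\bar\theta s_n=y_n-\theta p_{n-1}$, it suffices to bound $\mathbb P_\pi(|Y_N|\ge x)$. By (11), outside an event of probability
$$Ce^{-cN}+CNe^{-cE^2},$$
the chain visits $B$ by time $N$ and $|\omega_n|\le E$ for $n\le N+2$. We apply Lemma 1 starting from that visit. For each choice of $N$ and $E$ below, the exceptional probability is within the claimed bound.

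(i) Take $L=DE=x/C_0$ and $N=\lceil x^2\rceil$. Lemma 1 then excludes $|Y_N|\ge x$.

(ii) Take
$$E=x^{2/3},\quad N=\lceil x\log x\rceil,\quad L=x/(2C_0),\quad k=\lceil x/\sqrt{\log x}\rceil.$$
By Lemma 2, the case $|S|\ge k$ has probability at most
$$\binom Nk(CE/L)^k\le x^{-k/4}\le e^{-cx\sqrt{\log x}}.$$
If $|S|<k$, then (10) gives a set of $2k$ times on which $\sum|\omega_j|\ge cx$, and hence $\sum|\omega_j|^2\ge cx^2/k$. We have $\mathbb E e^{|\omega_j|^2/4\sigma^2}=2$. So this case has probability at most
$$\binom{N+2}{2k}4^ke^{-cx^2/k}\le e^{-cx\sqrt{\log x}}.$$

(iii) Take $E=(\log x)^2$ and $N=\lceil(\log x)^3\rceil$. Put $L_i=x\Lambda^{-i}/(4C_0)$, and let $k$ be the largest index with $L_k\ge NE$. Then
$$k=\log x/\log\Lambda+O(\log\log x).$$
The sum in (10) is at most $3NE$, so for each $i\le k$ there are at least $i$ times that are $L_i$-tuned. We can therefore choose distinct $n_1,\dots,n_k$ such that $n_i$ is $L_i$-tuned. Since $L_i\ge NE\Lambda^{k-i}$, Lemma 2 and a union bound give probability at most
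$$\prod_{i=1}^k\frac{CNE}{L_i}\le C^k\Lambda^{-k(k-1)/2}.$$
This is the required bound.

*Lower bounds.* Given $\mathcal F_{n-1}$, the opinion $s_{n+1}$ is Gaussian with variance $\sigma^2$. This proves (i).

Now let $\Lambda\ge1$. If $\Lambda=\rho(R)$, put $T=R$, $d=1$ and $M_n=R$ for all $n$. Otherwise put $T=QR$ and $d=2$, with $M_n=R$ for even $n$ and $M_n=Q$ for odd $n$. Let $\varsigma_n=(-1)^{\#\{0\le j<n:\,M_j=R\}}$.

Let $h\ge h_0$, where first $h_0$ and then $D'$ are chosen as large constants. For the stationary chain, require
$$|Y_0-D'h(1,1)|\le1,\qquad |z_0|\le1,\qquad |z_1|\le1 .$$
The variables $(y_0,v_0,z_0,z_1)$ are coordinates with constant Jacobian. By (12), this event has probability at least $e^{-Ch^2}$.

For $1\le n\le kd$, impose the following further conditions:

- (a) $|\eta_n-\varsigma_nh|\le1$.
- (b) If $M_n=Q$, then $|u_n|\le1$.
- (c) If $M_n=R$, then $z_{n+1}>0$ and $\big|g_{n+1}-\Phi_{M_{n+1}}(RM_{n-1}Y_{n-1})\big|\le1/|Y_{n-1}|$.

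We first track the amplitude by induction. Suppose that $Y_{n-1}\in\mathcal C$ and $|Y_{n-1}|\ge cD'h$. Then (c) confines $z_{n+1}$ to an interval of length at least $c/|Y_{n-1}|$ inside a fixed bounded set. Thus (6) gives
$$\varsigma_{n+1}Y_{n+1}=M_n\varsigma_nY_n+(0,h)+O(1),$$
with an error independent of $h$ and $D'$. For $h\ge h_0$ this keeps $\varsigma_nY_n$ in $\mathcal C_+$.

Let $(1,\ell)$ be the left Perron vector of $T$, and let $U_j=\varsigma_{jd}(y_{jd}+\ell v_{jd})$. Then
$$\Lambda U_j+ch\le U_{j+1}\le\Lambda U_j+Ch,\qquad |Y_n|\asymp U_j\quad(jd\le n\le jd+d).\tag{13}$$
In particular $|Y_n|\ge cD'h$ persists, which closes the induction.

Next, these conditions force $\xi_n=u_n-\kappa g_{n-1}w_{n-1}$ to be $O(h)$:

- For $n=1,2$, all terms are $O(h)$.
- For $n\ge3$ with $M_n=R$, we have $Y_{n-1}=\pm RM_{n-3}Y_{n-3}+O(h)$. The claim follows from (7) and from (c) at time $n-2$.
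- For $n\ge3$ with $M_n=Q$, step $n-2$ is a $Q$-step. So $|z_{n-1}|\ge c|Y_{n-2}|$ by (5), while $|w_{n-1}|\le C|Y_{n-2}|$. Hence $g_{n-1}w_{n-1}=O(1)$.

Given $\mathcal F_{n-1}$, both $(u_n,\eta_n)$ and $(z_{n+1},\eta_n)$ are affine functions of $\omega_n$ with constant nonzero Jacobian. Given the earlier conditions, those at time $n$ therefore have probability at least $e^{-Ch^2}$ if $M_n=Q$, and at least $e^{-Ch^2}/|Y_{n-1}|$ if $M_n=R$. When all conditions hold, (5) gives $|s_{kd+1}|\ge|u_{kd}|-1\ge cU_k$.

If $\Lambda>1$, take $h=h_0$. Then $U_j\asymp\Lambda^j$ by (13), and $k=\log x/\log\Lambda+O(1)$ gives $|s_{kd+1}|>x$. The probability is at least $C^{-k}\Lambda^{-k^2/2}$, which proves (iii).

If $\Lambda=1$, take $h=\sqrt{\log x}$. Then $U_j\asymp(j+1)h$, and $k=\lceil Cx/h\rceil$ suffices. The probability is at least $\exp[-Ck(h^2+\log x)]$, which proves (ii). ∎

## IV. Investor inertia and the size of extreme events

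Reference [5] proposes reading $\kappa=e^{-\gamma}$ as investor inertia. For the reference parameters, our results give the following picture.

| Bailout parameter | Isolated perturbation | $-\log\pi(\lvert s\rvert>x)$ |
|---|---|---|
| $\gamma>\gamma_b$ | always decays exponentially | $\asymp x^2$ |
| $\gamma_c<\gamma<\gamma_b$ | plane unstable, all orbits bounded | $\asymp x^2$ |
| $\gamma=\gamma_c$ | plane unstable | $\asymp x\sqrt{\log x}$ |
| $0<\gamma<\gamma_c$ | some orbits escape to infinity | $\sim(\log x)^2/(2\log\Lambda)$ |

One-step growth for $\gamma_b<\gamma<2.1$ is thus purely transient. Loss of stability at $\gamma_b$ also leaves the tail Gaussian. Heavy tails, in the sense that no exponential moment exists, appear exactly when the inertia exceeds $199/327$.

During an $R$-step, $as+bH$ is nearly zero, so the opinion has the opposite sign to the trend. This agrees with the observation in [5] that instability is strongest when the two disagree. Maintaining the cancellation at amplitude $L$ has probability of order $1/L$ and multiplies the amplitude by $\Lambda$. Multiplying these probabilities over successive scales gives the log-normal law.

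At $\gamma=0.1$, formula (9) gives $\Lambda\approx1.194$, so $\pi(|s|>x)=\exp[-(2.82\ldots+o(1))(\log x)^2]$. The exponent 2 fitted in [5] can describe only a finite range of amplitudes. That study also reports intermittent switching near $\gamma\approx0.5$. This is close to $\gamma_c$, but we have not shown that the two are related.

## V. Conclusion

The noisy bailout-embedded Ising map is geometrically ergodic for every $\gamma>0$ and never has a power-law tail. For admissible parameters, the number $\Lambda$ decides among three tail laws and gives the exact leading constant in the heavy-tailed case.

The tail results are asymptotic in $x$ at fixed $\sigma$. They do not say at what amplitude the asymptotic regime begins, and they allow an intermediate power law when the noise is weak. Describing that crossover, and finding the exact tail for non-admissible parameters, remain open.

## Data availability

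No data or simulations were used.

## Appendix: Proof of Lemma 1

We may assume that $N$ is the first time with $|Y_N|\ge x$. By (3), $|u_n|+|w_n|\le C(1+|Y_n|+|Y_{n+1}|)$. Together with (2) and (6), this gives
$$|Y_{n+1}|\le C(|Y_n|+|Y_{n-1}|+E).\tag{14}$$

**1. A monotone index.** Put $\beta_n=1$ if $|z_{n+1}|\le E$, and $\beta_n=0$ otherwise. If $\beta_n=1$, step $n$ is an $R$-step. If $\beta_{n-2}=0$ and $n<N$, then $g_{n-1}\le4x^{-2}$ and $|w_{n-1}|\le Cx$. In that case $|u_n|\le1+|\xi_n|$, and step $n$ is a $Q$-step.

Call $Y_n$ *large* if $|Y_n|>L$. For $D$ large enough, the following hold whenever $Y_n$ and $Y_{n+1}$ are large.

- **(F1)** A $Q$-step or $R$-step that starts in $\mathcal C$ ends in $\mathcal C$. This follows from strict invariance of the cone.
- **(F2)** If step $n$ is both a $Q$-step and an $R$-step, then $p_n=O(E)$ by (5) and $y_{n+1}=O(E)$ by (3). Hence $Y_n\notin\mathcal C$ and $Y_{n+1}\in\mathcal C$.
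- **(F3)** If $Y_{n+1}\notin\mathcal C$, then $y_{n+1}v_{n+1}<0$. So (4) gives
$$|Y_{n+1}|=|y_{n+1}-v_{n+1}/\kappa|\le\theta|y_n|+CE\le|Y_n|.$$

Equation (4) also gives the following fact, which does not require $Y_n$ to be large.

- **(F4)** If $|Y_{n+1}|$ exceeds a sufficiently large multiple of $|y_n|+E$, its direction is close to $\pm(1,\kappa)$. Hence $Y_{n+1}\in\mathcal C$.

Define
$$I_n=\beta_{n-1}+\beta_{n-2}+\mathbf 1[Y_n\notin\mathcal C]\in\{0,1,2,3\}.$$
Then $I_{n+1}\le I_n$ whenever $Y_n$ and $Y_{n+1}$ are large. If $\beta_n=\beta_{n-2}$, this follows from (F1). If $\beta_n<\beta_{n-2}$, it is immediate. If $\beta_n>\beta_{n-2}$, it follows from (F2).

While the index is constant, the orbit leaves $\mathcal C$ exactly when $\beta_n<\beta_{n-2}$, and enters $\mathcal C$ exactly when $\beta_n>\beta_{n-2}$.

**2. An interval of large states.** Fix a large constant $D_1$. Let $t\in[1,N)$ be the last time with $|Y_{t-1}|+|Y_t|\le D_1L$. It exists because $|Y_0|+|Y_1|\le CE$. By (14), $|Y_{t+1}|\le CL$.

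Suppose that some $Y_n$ with $t<n<N$ is not large, and take the first such $n$. Then $|Y_{n\pm1}|>(D_1-1)L$. Since $R$ is invertible, $\beta_{n-1}=\beta_n=0$. By (F4), $I_{n+1}=0$.

By induction, all later steps are $Q$-steps between large states. Indeed, a $Q$-step ending at a non-large state starts from a state of size $O(L)$, which would contradict the choice of $t$. Since $\rho(Q)<1$, (14) yields
$$x\le C(|Y_{n+1}|+E)\le C(|Y_{n-1}|+L).$$
For $C_0$ large, this gives $|Y_{n-1}|\ge cx$.

Whether or not such an $n$ exists, we obtain an interval $[t+1,N']$ of large states with $|Y_{t+1}|\le CL$ and $|Y_{N'}|\ge cx$. It splits into at most four *phases* of constant index.

Let $F_n=\max_{t\le j\le n}|Y_j|$. By (14), any bounded number of steps increases $F$ by at most a constant factor. So it suffices to prove, for each phase $[n_0,n_1]$ and with $S'=S\cap[n_0,n_1]$, that
$$F_{n_1}\le\begin{cases}CF_{n_0},&\Lambda<1,\\[2pt] C\Lambda^{|S'|}\big(F_{n_0}+\sum_{n\in S'}e_n\big),&\Lambda\ge1.\end{cases}\tag{15}$$
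Composing these bounds gives (10) when $\Lambda\ge1$. When $\Lambda<1$ it gives $x\le CL$, which is impossible for $C_0$ large.

**3. Structure of the phases.** For index 3, every state lies outside $\mathcal C$, and (F3) gives (15). For index 0, every step is a $Q$-step, and $\rho(Q)<1$ gives (15).

For index 2, an entry into $\mathcal C$ at step $n$ ends the phase before time $n+3$. Suppose it does not. By (F2), $y_{n+1}=O(E)$, so $Y_{n+2}\in\mathcal C$ by (F4). This forces $\beta_{n+1}=1$. Then (5) gives $w_{n+1}=O(E)$, so step $n+2$ is a $Q$-step. By (F1) and (F2), $Y_{n+3}\in\mathcal C$ and $\beta_{n+2}=0$. Thus $I_{n+3}=1$, a contradiction.

Apart from boundedly many final steps, a phase of index 2 therefore consists of one run of $R$-steps in $\mathcal C$ followed by a stay outside $\mathcal C$. Either part may be empty. During the stay, $|Y_n|$ does not increase.

Put $(T,d)=(R,1)$ for index 2 and $(T,d)=(QR,2)$ for index 1. Let $(1,\ell)$ be the left Perron vector of $T$. The first column of $T$ dominates the second, so $0<\ell\le1$. Set $V_n=|y_n|+\ell|v_n|$.

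Call $n$ a *decision time* if $Y_n\in\mathcal C$ and $\beta_{n-2}=1$. Before the first decision time, (F3) and (14) allow only a constant factor of growth. As long as the phase continues, there are two cases at a decision time $n$.

*Case $\beta_n=1$.* The next decision time is $n+d$. For index 1, step $n+1$ is a $Q$-step with $|u_{n+1}|\le1+|\xi_{n+1}|$. For either index, (6) gives
$$V_{n+d}\le\Lambda V_n+C(|z_{n+1}|+e_n).\tag{16}$$

*Case $\beta_n=0$.* The orbit leaves $\mathcal C$. By (F3), $|Y_j|\le\theta V_n+CE$ while it stays outside. For index 1 it may re-enter at some step $m$. Then $Y_m=y_m(1,-1)+O(E)$, steps $m$ and $m+1$ are $Q$-steps, and $m+2$ is the next decision time. Since $Q^2(1,-1)=-\kappa\theta^2(1,\kappa)$,
$$V_{m+2}\le\kappa\theta^2(1+\kappa)|y_m|+CE\le\kappa^2\theta^2|Y_m|+CE\le\theta^3V_n+CE\le V_n.\tag{17}$$

In both cases, the states up to the next decision time have size $O(V_n)$. If $\Lambda<1$, the right side of (16) is at most $V_n$ for $D$ large, and (15) follows.

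**4. Growth steps are tuned.** Let $\Lambda\ge1$, so that (8) holds. Discard boundedly many steps at each end of the phase, or at each end of the run for index 2.

At every remaining decision time, $|u_n|\ge c|Y_n|$. If $\beta_n=1$, this follows from (5) and $|p_n|\asymp|Y_n|$. If $\beta_n=0$, it follows from (6), because $Y_{n+1}\notin\mathcal C$ while $QY_n$ lies at distance at least $c|Y_n|$ from the complement of $\mathcal C$.

Step $n-1$ is a $Q$-step for index 1 and an $R$-step for index 2. So $|Y_{n-1}|\le C|Y_n|$, and hence $|w_{n-1}|\le C|Y_n|$. From $u_n=\kappa g_{n-1}w_{n-1}+\xi_n$ we obtain
$$g_{n-1}\ge c,\qquad |w_{n-1}|\ge cL,\qquad |z_{n-1}|\le C.\tag{18}$$

Now suppose that $\beta_n=1$. Then $n+2$ is also a decision time, so (18) gives $|z_{n+1}|\le C$. The error in (16) is therefore at most $Ce_n$.

It remains to bound the gain from above. Step $n-2$ is either an $R$-step from $\mathcal C$ or, for index 1 only, an entry into $\mathcal C$. In the first case, $Y_{n-1}$ is within $O(E)$ of $R\mathcal C$. In the second, it is within $O(E)$ of the $v$-axis, where $\Phi_Q$ is smaller than on $R\mathcal C$. In both cases (7) gives
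$$g_{n-1}\le1-3\epsilon+O(E/L)\le1-\epsilon .$$
After decreasing $\epsilon$ to accommodate (18), the time $n$ is $L$-tuned.

So, with boundedly many exceptions, each use of (16) occurs at a distinct time of $S'$ and has error at most $Ce_n$. By (17), $V$ does not increase across the other moves. Iteration proves (15), and hence the lemma. ∎
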